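\documentclass[11pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}

\title{Linear systems whose commonness depends on the prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A system of linear equations with integer coefficients is common over $\FF_p$ if, for large $n$, no 2-coloring of $\FF_p^n$ has substantially fewer monochromatic solutions than a random one. The known classifications of common systems give the same answer for all sufficiently large primes.

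We show that no such classification exists in general. (1) We construct a system that is uncommon over $\FF_p$ for all large $p\equiv 3\pmod 4$ and common over $\FF_p$ for almost all $p\equiv 5\pmod 8$. More generally, commonness can detect any finite list of quadratic nonresidue conditions on $p$, up to a set of primes of arbitrarily small density. (2) We construct a system that is common in the cyclic groups of large prime order, but uncommon over $\FF_p$ for every large $p$. Thus the two settings considered by Saad and Wolf are not equivalent.
\end{abstract}

\maketitle

\section{Introduction}

A graph $H$ is \emph{common} if coloring the edges of a large clique red and blue at random produces, asymptotically, the fewest monochromatic copies of $H$. The triangle has this property by a theorem of Goodman \cite{Goo59}. Burr and Rosta \cite{BR80} proposed that every graph has it, but Sidorenko \cite{Sid89} and Thomason \cite{Tho89} found counterexamples.

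Saad and Wolf \cite{SW17}, following Cameron, Cilleruelo and Serra \cite{CCS07}, studied the corresponding property of systems of linear equations. Here one must also choose the group to be colored. The usual choices are $\FF_p^n$ with $p$ fixed and $n$ large, and the cyclic group of large prime order. This paper concerns the extent to which the choice matters. We first fix the definitions.

\begin{definition}\label{def:common}
A \emph{linear system} in $k$ variables is an integer matrix $L$ with $k$ columns. For a prime $p$ and a function $f\colon\FF_p^n\to[0,1]$, let
\[
t_L(f)=\EE_{\mathbf x\in(\FF_p^n)^k:\,L\mathbf x=0}\,f(x_1)\cdots f(x_k).
\]
\begin{enumerate}
\item $L$ is \emph{common over $\FF_p$} if $t_L(f)+t_L(1-f)\ge 2^{1-k}$ for every $n$ and every $f\colon\FF_p^n\to[0,1]$. Otherwise it is \emph{uncommon over $\FF_p$}.
\item $L$ is \emph{common in cyclic groups} if
\[
\liminf_{p\to\infty}\ \min_{A\subseteq\FF_p}\big(t_L(1_A)+t_L(1-1_A)\big)\ge 2^{1-k}.
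\]
\end{enumerate}
\end{definition}

Our systems never force two variables to be equal. For such systems, (1) agrees with the formulation in terms of 2-colorings of $\FF_p^n$ as $n\to\infty$; see \cite[Section 2]{FPZ21}.

Fox, Pham and Zhao \cite{FPZ21} proved that a single equation is common exactly when it has odd length or its coefficients cancel in pairs. Thus the prime matters only when it divides a coefficient or a sum of two coefficients. Results on larger systems also stop depending on $p$ once $p$ is large. This is so for systems containing a four-term progression \cite{Ver23} or, more generally, a $2\times4$ subsystem \cite{KLM21}. It is also so for generic systems of two equations in an even number of variables \cite{AL24,DLZ24}, and for systems of two equations in five variables \cite{DLZ24,Five26}.

These results leave two basic questions. We have not seen them recorded as conjectures, but any attempt at a general classification has to face them. Is every linear system either common for all large $p$ or uncommon for all large $p$? And if a system is uncommon over $\FF_p$ for all large $p$, must it be uncommon in cyclic groups? We answer both questions in the negative.

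\begin{theorem}\label{thm:mod}
There is a linear system $L$ such that
\begin{enumerate}
\item $L$ is uncommon over $\FF_p$ for all sufficiently large primes $p\equiv3\pmod4$, and
\item $L$ is common over $\FF_p$ for all but $O(x^{0.99})$ of the primes $p\le x$ with $p\equiv5\pmod8$.
\end{enumerate}
\end{theorem}

The condition in (1) says that $-1$ is a quadratic nonresidue. Other such conditions can be detected as well.

\begin{theorem}\label{thm:quadratic}
Let $\mathcal D$ be a finite nonempty set of nonzero integers, and let $\epsilon>0$. Let $\mathcal N$ be the set of primes modulo which every element of $\mathcal D$ is a quadratic nonresidue. There is a linear system that is uncommon over $\FF_p$ for all sufficiently large $p\in\mathcal N$, and common over $\FF_p$ for all $p\notin\mathcal N$ outside a set of primes of upper relative density at most $\epsilon$.
\end{theorem}

Both theorems follow from a criterion that decides commonness for almost every prime. It uses the following notion.

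\begin{definition}
Let $B$ be a finite set of nonzero integers, none divisible by $p$. An \emph{odd relation} of $B$ modulo $p$ is an identity $c_1\cdots c_\ell=1$ in $\FF_p$, where $\ell$ is odd and each $c_i$ is an element of $B$ or the inverse of one. We call $\ell$ its \emph{length}.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $B$ be a finite set of nonzero integers containing nine multiplicatively independent elements. There is a linear system $L_B$ such that
\begin{enumerate}
\item $L_B$ is uncommon over $\FF_p$ for all sufficiently large $p$ modulo which $B$ has no odd relation, and
\item $L_B$ is common over $\FF_p$ for all but $O_B(x^{0.99})$ of the primes $p\le x$ modulo which $B$ has an odd relation.
\end{enumerate}
\end{theorem}

We turn to the second question. Taking $n=1$ shows that a system which is common over $\FF_p$ for all large $p$ is common in cyclic groups. The converse fails as badly as it can.

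\begin{theorem}\label{thm:cyclic}
There is a linear system that is common in cyclic groups and uncommon over $\FF_p$ for all sufficiently large $p$.
\end{theorem}

All of our systems are explicit. Each consists of some four-term equations and many copies of one eight-term equation, on disjoint sets of variables. The four-term equations are chosen so that their first-order contributions add up to a nonnegative \emph{energy}, while their second-order contribution is negative. The random coloring can then be beaten only by Fourier coefficients that have almost no energy and large support. Whether such coefficients exist is a question about the multiplicative group of $\FF_p$.

Several ingredients come from earlier work. Our colorings are specified through their Fourier coefficients, as in \cite{FPZ21}, and we place these coefficients on a multiplicative grid generated by the coefficients of the equations, a technique of Dong, Li and Zhao \cite{DLZ24}. Adding a large Sidorenko configuration in order to reduce commonness to a local problem is familiar for graphs; see Kr\'al', Volec and Wei \cite{KVW22}. Our lower bound for the energy is a Nash inequality, proved by the averaging method of Coulhon and Saloff-Coste \cite{CS93}.

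Our proof does not reach every large prime in \cref{thm:mod}(2), because it needs the grid to have no short relations modulo $p$.

\begin{question}
Is there a linear system that is common for all large primes in one reduced residue class and uncommon for all large primes in another?
\end{question}

Recall that $L$ is \emph{Sidorenko} over $\FF_p$ if $t_L(f)\ge(\EE f)^k$ for all $n$ and all $f\colon\FF_p^n\to[0,1]$. We obtain this inequality only when $\EE f\ge 9/20$.

\begin{question}
Can a linear system be Sidorenko for infinitely many primes and fail to be Sidorenko for infinitely many primes?
\end{question}

\paragraph{\textbf{Outline}.} Section 2 sets up the Fourier analysis. Section 3 introduces padded systems and reduces their commonness to an inequality for the energy. Section 4 collects three lemmas on multiplicative grids modulo $p$. We prove \cref{thm:cyclic} in Section 5, and \cref{thm:mod,thm:quadratic,thm:criterion} in Section 6.

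\section{Preliminaries}

\subsection{Fourier expansion}

Let $p$ be an odd prime and $V=\FF_p^n$. For $f\colon V\to[0,1]$, write
\[
\widehat f(r)=\EE_{x\in V}f(x)e^{-2\pi i\,r\cdot x/p}.
\]

\begin{definition}
A \emph{spectrum} on $V$ is a function $g\colon V\setminus\{0\}\to\CC$ with $g(-r)=\overline{g(r)}$ for all $r$. If $f\colon V\to[0,1]$ has mean $\alpha>0$, then \emph{the spectrum of $f$} is $g(r)=\widehat f(r)/\alpha$.
\end{definition}

All norms of functions on $V\setminus\{0\}$ are taken with respect to counting measure. Let $E$ be an equation $a_1x_1+\dots+a_jx_j=0$ with no coefficient divisible by $p$. For a spectrum $g$, put
\[
\sigma_E(g)=\sum_{r\ne0}g(a_1r)\cdots g(a_jr).
\]
The substitution $r\mapsto-r$ shows that $\sigma_E(g)$ is real, and H\"older's inequality gives $|\sigma_E(g)|\le\norm g_j^j$. If $f$ has mean $\alpha>0$ and spectrum $g$, then Fourier inversion gives
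\begin{equation}\label{eq:fourier}
t_E(f)=\sum_{r\in V}\widehat f(a_1r)\cdots\widehat f(a_jr)=\alpha^j\big(1+\sigma_E(g)\big).
\end{equation}

\subsection{Reduction to dense colors}

The next lemma lets us ignore a color of small density.

\begin{lemma}\label{lem:dense}
Let $L$ have $k\ge8$ variables and let $\eta>0$. Suppose that $t_L(f)\ge\eta(\EE f)^k$ for all $f\colon V\to[0,1]$ with $\EE f\ge9/20$. Then $t_L(f)+t_L(1-f)\ge\eta\,2^{1-k}$ for all $f\colon V\to[0,1]$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\alpha=\EE f\ge1/2$. If $\alpha\le11/20$, the hypothesis applies to both $f$ and $1-f$, and $\alpha^k+(1-\alpha)^k\ge2^{1-k}$ by convexity. If $\alpha>11/20$, then $\alpha^k\ge(1.1)^82^{-k}\ge2^{1-k}$, so the term $t_L(f)$ suffices.
\end{proof}

For a dense color, the spectrum is small enough that we may take logarithms in \eqref{eq:fourier}.

\begin{lemma}\label{lem:norms}
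Let $f\colon V\to[0,1]$ have mean $\alpha\ge9/20$ and spectrum $g$, and let $S=\norm g_4^4$. Then
\[
\norm g_2^4\le\frac32,\qquad S\le\frac34,\qquad \frac23S^3\le\norm g_8^8\le1.
\]
\end{lemma}

\begin{proof}
By Parseval's identity, $\norm g_2^2=(\EE f^2-\alpha^2)/\alpha^2\le(1-\alpha)/\alpha\le11/9$, and $(11/9)^2<3/2$. Since $p$ is odd and $|g(-r)|=|g(r)|$, we have $\norm g_\infty^2\le\norm g_2^2/2$. Hence $S\le\norm g_2^4/2\le3/4$ and $\norm g_8^8\le S^2\le1$. Finally, H\"older's inequality applied to $|g|^4=|g|^{4/3}|g|^{8/3}$ gives $S^3\le\norm g_2^4\norm g_8^8$.
\end{proof}

\section{Padded systems}

\begin{definition}\label{def:padded}
Let $\cE=(E_1,\dots,E_J)$ be a list of equations, each with four nonzero integer coefficients, and let $M\ge1$ be an integer. The \emph{padded system} $L(\cE,M)$ consists of $E_1,\dots,E_J$ and $M$ copies of
\[
x_1+x_2+x_3+x_4-x_5-x_6-x_7-x_8=0,
\]
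all on pairwise disjoint sets of variables. It has $k=4J+8M$ variables. The \emph{energy} of a spectrum $g$ is
\[
Q(g)=\sum_{j=1}^J\sigma_{E_j}(g).
\]
\end{definition}

Throughout this section, $L=L(\cE,M)$, and $p$ is an odd prime that divides no coefficient of $L$. The density $t_L(f)$ is the product of the densities of the individual equations. So if $f$ has mean $\alpha>0$ and spectrum $g$, then \eqref{eq:fourier} gives
\begin{equation}\label{eq:product}
t_L(f)=\alpha^k\big(1+\norm g_8^8\big)^M\prod_{j=1}^J\big(1+\sigma_{E_j}(g)\big).
\end{equation}

We first show that a spectrum with zero energy and large support can beat the random coloring.

\begin{proposition}\label{prop:uncommon}
Let $h$ be a spectrum on $\FF_p$ that has modulus $1$ at $m$ points and vanishes elsewhere. Suppose that $\sigma_{E_j}(h)=m$ for half of the indices $j$, and $\sigma_{E_j}(h)=-m$ for the other half. If $m>2M/J$, then $L$ is uncommon over $\FF_p$.
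\end{proposition}

\begin{proof}
Let $\epsilon=1/p$ and
\[
f(x)=\frac12\Big(1+\epsilon\sum_{r\ne0}h(r)e^{2\pi irx/p}\Big).
\]
This function takes values in $[0,1]$ and has mean $1/2$. The spectra of $f$ and $1-f$ are $\epsilon h$ and $-\epsilon h$. Every equation of $L$ has even length, so \eqref{eq:product} gives
\[
t_L(f)=t_L(1-f)=2^{-k}(1+m\epsilon^8)^M(1-m^2\epsilon^8)^{J/2}\le2^{-k}\exp\big(m\epsilon^8(M-Jm/2)\big)<2^{-k}.\qedhere
\]
\end{proof}

In the other direction, the padding deals with all spectra for which $\norm g_4$ is not small. For the remaining spectra we need the energy to exceed the second-order loss.

\begin{proposition}\label{prop:common}
Let $s\ge0$ and $0<\delta\le1$, and suppose that $M\ge6J/\delta$. Suppose that every spectrum $g$ on $V=\FF_p^n$ satisfies
\begin{enumerate}
\item $Q(g)\ge0$, and
\item $Q(g)\ge2J\norm g_4^8$ whenever $\norm g_2^4\le3/2$ and $s\le\norm g_4^4\le\delta$.
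\end{enumerate}
Then every $f\colon V\to[0,1]$ satisfies $t_L(f)+t_L(1-f)\ge e^{-2Js^2}2^{1-k}$.
\end{proposition}

\begin{proof}
Let $f$ have mean $\alpha\ge9/20$ and spectrum $g$, and let $S=\norm g_4^4$. By \cref{lem:norms}, $|\sigma_{E_j}(g)|\le S\le3/4$ for every $j$.

We have $\log(1+y)\ge y-2y^2$ for $y\ge-3/4$. Indeed, the difference of the two sides vanishes at $0$ and has derivative $y(3+4y)/(1+y)$. We also have $\log(1+y)\ge y/2$ for $0\le y\le1$. Therefore \eqref{eq:product} and \cref{lem:norms} give
\[
\log\frac{t_L(f)}{\alpha^k}\ge Q(g)-2JS^2+\frac M3S^3.
\]
If $S\ge\delta$, then $MS^3/3\ge2JS^2$, so the right side is nonnegative by (1). If $s\le S\le\delta$, it is nonnegative by (2). If $S<s$, it is at least $-2Js^2$ by (1). The result now follows from \cref{lem:dense}.
\end{proof}

\section{Multiplicative grids modulo $p$}

In this section, $b_1,\dots,b_d$ are fixed nonzero integers that are \emph{multiplicatively independent}. This means that $b_1^{e_1}\cdots b_d^{e_d}\ne1$ for every nonzero $e\in\ZZ^d$. We write $b^e$ for this product, and we consider only primes that divide none of the $b_i$.

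\begin{definition}
Let $\rho(p)$ be the largest integer $R\ge1$ such that the $R^d$ products $b^e$ with $e\in\{0,\dots,R-1\}^d$ are distinct modulo $p$.
\end{definition}

Note that $\rho(p)^d<p$. The next lemma is a standard count; compare Matthews \cite{Mat82}.

\begin{lemma}\label{lem:rho}
We have $\rho(p)\to\infty$ as $p\to\infty$. More precisely, for $y\ge1$ there are $O(y^{d+1})$ primes with $\rho(p)\le y$, where the implied constant depends on $b_1,\dots,b_d$.
\end{lemma}

\begin{proof}
Suppose that $\rho(p)\le y$. Then $b^e\equiv1\pmod p$ for some nonzero $e\in\ZZ^d$ with all $|e_i|\le y$. Let $e^+$ and $e^-$ be the positive and negative parts of $e$. Then $p$ divides the nonzero integer $b^{e^+}-b^{e^-}$. This integer has absolute value at most $2|b_1\cdots b_d|^y$, so it has $O(y)$ prime factors. There are at most $(2y+1)^d$ choices for $e$.
\end{proof}

When the grid is large, odd relations cannot all be long.

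\begin{lemma}\label{lem:short}
Let $B\supseteq\{b_1,\dots,b_d\}$ have an odd relation modulo $p$. Then it has one of length at most $7dp\,\rho(p)^{1-d}$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(p)$. Let $\Gamma$ be the subgroup of $\FF_p^\times$ generated by $B$. Consider its Cayley graph with generators $B\cup B^{-1}$, allowing loops, and let $D$ be its diameter. Odd relations correspond to closed walks of odd length. Since such a walk exists, some edge has both endpoints at the same distance from $1$. This edge gives an odd relation of length at most $2D+1$.

Every ball of radius $d\rho$ contains at least $\rho^d$ vertices. A geodesic of length $D$ contains more than $D/(2d\rho+1)$ vertices at pairwise distance greater than $2d\rho$. The balls of radius $d\rho$ around these vertices are disjoint, so $D\le(2d\rho+1)p\rho^{-d}\le3dp\rho^{1-d}$. Since $p\rho^{1-d}\ge1$, the lemma follows.
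\end{proof}

The last lemma says that a function which is nearly invariant along the grid must be spread out.

\begin{lemma}\label{lem:nash}
Let $q\in\{2,4\}$ and $\kappa\in\{1,-1\}$. For a function $h\colon\FF_p^n\setminus\{0\}\to\CC$, define $T_ih(r)=\kappa\,h(b_ir)$. Then for every integer $1\le R\le\rho(p)$,
\[
\norm h_q\le dR\max_i\norm{h-T_ih}_q+R^{-d/q}\norm h_{q/2}.
\]
\end{lemma}

\begin{proof}
The operators $T_i$ are isometries for every $\ell^u$ norm. Let $A$ be the average of the $R^d$ operators $T_1^{e_1}\cdots T_d^{e_d}$ with $0\le e_i<R$. Each of these is a product of fewer than $dR$ of the $T_i$. By telescoping,
\[
\norm{h-Ah}_q\le dR\max_i\norm{h-T_ih}_q.
\]
For each $r\ne0$, the $R^d$ points $b^er$ are distinct. Since $q/2\ge1$, Jensen's inequality gives $|Ah(r)|^{q/2}\le R^{-d}\norm h_{q/2}^{q/2}$. Also $\norm{Ah}_{q/2}\le\norm h_{q/2}$. Hence
\[
\norm{Ah}_q^q\le\norm{Ah}_\infty^{q/2}\norm{Ah}_{q/2}^{q/2}\le R^{-d}\norm h_{q/2}^q,
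\]
and the triangle inequality completes the proof.
\end{proof}

\section{Proof of \cref{thm:cyclic}}

\subsection{Introduction}

We want an energy that is small only when $|g|$ is nearly invariant under multiplication, and that vanishes on some spectrum for every $p$. The following pair of equations supplies it.

\begin{example}\label{ex:pair}
For a positive integer $a$, consider the equations
\[
E\colon\ x_1+x_2-x_3-x_4=0,\qquad E_a\colon\ x_1-x_2+ax_3+ax_4=0.
\]
Here $\sigma_E(g)=\norm g_4^4$ and $\sigma_{E_a}(g)=\sum_r|g(r)|^2g(ar)^2$. Since the latter sum is real,
\begin{equation}\label{eq:pair}
\sigma_E(g)+\sigma_{E_a}(g)=\frac12\sum_{r\ne0}\Big||g(r)|^2+g(ar)^2\Big|^2\ge\frac12\sum_{r\ne0}\big(|g(r)|^2-|g(ar)|^2\big)^2.
\end{equation}
The left side vanishes if $g$ is purely imaginary and has constant modulus.
\end{example}

Suppose that $g$ has $\ell^2$ norm $1$ and is spread evenly over a box of $m$ points in a $d$-dimensional grid. If $|g|$ varies smoothly, the energy in \eqref{eq:pair} is at least of order $m^{-1-2/d}$. The second-order loss has order $m^{-2}$. This suggests taking $d=3$.

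\subsection{Proof of \cref{thm:cyclic}}

Let $\cE=(E,E_2,E,E_3,E,E_5)$, so that $J=6$. Put $\delta=12000^{-3}$, $M=36/\delta$ and $L=L(\cE,M)$. Let $p>5$.

We first show that $L$ is uncommon over $\FF_p$ for large $p$. Define a spectrum on $\FF_p$ by $h(r)=i$ and $h(-r)=-i$ for $1\le r<p/2$. Then $\sigma_E(h)=p-1$ and $\sigma_{E_a}(h)=-(p-1)$ for $a=2,3,5$. So \cref{prop:uncommon} applies as soon as $p-1>M/3$.

We next show that $L$ is common in cyclic groups. Define $\rho=\rho(p)$ using $(b_1,b_2,b_3)=(2,3,5)$. We verify the hypotheses of \cref{prop:common} with $s=6\rho^{-3}$. By \eqref{eq:pair}, the energy is nonnegative.

Let $g$ be a spectrum with $\norm g_2^4\le3/2$, and suppose that $S=\norm g_4^4$ satisfies $s\le S\le\delta$. Put $u=|g|^2$, so that $\norm u_2^2=S$ and $\norm u_1^2\le3/2$. Let $R=\lceil(6/S)^{1/3}\rceil$. Then $R\le\rho$, $R\le2(6/S)^{1/3}$ and $R^{-3}\norm u_1^2\le S/4$. Applying \cref{lem:nash} to $u$ with $q=2$ and $\kappa=1$, and using \eqref{eq:pair}, we get
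\[
S^{1/2}\le3R\big(2Q(g)\big)^{1/2}+\tfrac12S^{1/2}.
\]
It follows that
\[
Q(g)\ge\frac S{72R^2}\ge\frac{S^{5/3}}{288\cdot6^{2/3}}\ge\frac{S^{5/3}}{1000}\ge12S^2,
\]
where the last step uses $S\le\delta$. This is hypothesis (2).

Thus, for every $n$ and every $f\colon\FF_p^n\to[0,1]$,
\begin{equation}\label{eq:deficit}
t_L(f)+t_L(1-f)\ge\exp\big(-432\rho(p)^{-6}\big)\,2^{1-k}.
\end{equation}
By \cref{lem:rho}, the right side tends to $2^{1-k}$ as $p\to\infty$. \qed

\begin{remark}
Inequality \eqref{eq:deficit} is uniform in $n$. So although $L$ is uncommon over $\FF_p$ for all large $p$, the advantage over the random coloring tends to zero. In particular, no single finitely supported choice of Fourier coefficients on $\ZZ$ witnesses the uncommonness of $L$ for all large $p$, since such a choice would give an advantage independent of $p$.
\end{remark}

\section{Proofs of \cref{thm:mod,thm:quadratic,thm:criterion}}

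\subsection{Introduction}

To make the answer depend on $p$, we use an energy that prescribes the signs of the spectrum as well as its modulus.

\begin{example}\label{ex:sixteen}
For a nonzero integer $b$, consider the sixteen equations
\[
b^{i_1}x_1+b^{i_2}x_2-b^{i_3}x_3-b^{i_4}x_4=0,\qquad(i_1,i_2,i_3,i_4)\in\{0,1\}^4.
\]
Expanding $(g(r)+g(br))^2(g(-r)+g(-br))^2$ shows that their total energy is
\[
\sum_{r\ne0}|g(r)+g(br)|^4.
\]
This vanishes exactly when multiplication by $b$ reverses the sign of $g$. If $b$ is a quadratic nonresidue modulo $p$, then the coloring of $\FF_p$ by quadratic character has zero energy. If $b$ has odd order modulo $p$, then only $g=0$ has zero energy.
\end{example}

With several values of $b$, the obstruction to zero energy is an odd relation. The main point of the proof is that an odd relation forces enough energy to pay for the second-order loss.

\subsection{Proof of \cref{thm:criterion}}

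Let $\cE$ list the sixteen equations of \cref{ex:sixteen} for each $b\in B$. Then $J=16|B|$ and
\begin{equation}\label{eq:energy}
Q(g)=\sum_{b\in B}\sum_{r\ne0}|g(r)+g(br)|^4\ge0.
\end{equation}
Put $\delta=(2\cdot10^7J)^{-2}$, $M=6J/\delta$ and $L_B=L(\cE,M)$. Fix multiplicatively independent elements $b_1,\dots,b_9\in B$, and use them to define $\rho=\rho(p)$. We assume that $p$ is odd and divides no element of $B$.

\begin{proof}[Proof of \cref{thm:criterion}(1)]
Let $\Gamma$ be the subgroup of $\FF_p^\times$ generated by $B$. Since there is no odd relation, there is a homomorphism $\chi\colon\Gamma\to\{\pm1\}$ with $\chi(b)=-1$ for all $b\in B$. Define $h$ on $\Gamma\cup(-\Gamma)$ as follows, and set $h=0$ elsewhere.
\begin{itemize}
\item If $-1\notin\Gamma$, let $h(r)=h(-r)=\chi(r)$ for $r\in\Gamma$.
\item If $-1\in\Gamma$ and $\chi(-1)=1$, let $h=\chi$.
\item If $-1\in\Gamma$ and $\chi(-1)=-1$, let $h=i\chi$.
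\end{itemize}
In each case $h$ is a spectrum, and $h(br)=-h(r)$ for all $b\in B$ and $r\ne0$.

Let $m=|\Gamma\cup(-\Gamma)|$. The equation indexed by $b$ and $(i_1,i_2,i_3,i_4)$ has $\sigma(h)=(-1)^{i_1+i_2+i_3+i_4}m$. So half of the equations give $m$ and half give $-m$. Moreover $m\ge\rho^9$, which tends to infinity by \cref{lem:rho}. Hence \cref{prop:uncommon} applies for all sufficiently large $p$.
\end{proof}

\begin{proof}[Proof of \cref{thm:criterion}(2)]
By \cref{lem:rho} with $d=9$ and $y=x^{0.099}$, only $O_B(x^{0.99})$ primes $p\le x$ have $\rho(p)<p^{0.099}$. We may therefore assume that $p$ is large, that $\rho\ge p^{0.099}$, and that $B$ has an odd relation modulo $p$.

We verify the hypotheses of \cref{prop:common} with $s=0$, for every $n$. Hypothesis (1) is \eqref{eq:energy}. For hypothesis (2), let $g$ be a nonzero spectrum on $\FF_p^n$ with $\norm g_2^4\le3/2$ and $S=\norm g_4^4\le\delta$. Write $Q=Q(g)$. We must show that $Q\ge2JS^2$.

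For $c\in\FF_p^\times$, define $U_cg(r)=-g(cr)$. These operators are isometries of $\ell^4$, and \eqref{eq:energy} gives
\begin{equation}\label{eq:step}
\norm{g-U_cg}_4\le Q^{1/4}\qquad\text{for all }c\in B\cup B^{-1}.
\end{equation}

\textbf{Case 1.} $S\ge24\rho^{-9}$. Let $R=\lceil(24/S)^{1/9}\rceil$. Then $R\le\rho$, $R\le2(24/S)^{1/9}$ and $R^{-9}\norm g_2^4\le S/16$. By \eqref{eq:step} and \cref{lem:nash} with $q=4$ and $\kappa=-1$,
\[
S^{1/4}\le9RQ^{1/4}+\tfrac12S^{1/4}.
\]
Therefore
\[
Q\ge\frac S{(18R)^4}\ge\frac{S^{13/9}}{36^4\cdot24^{4/9}}\ge10^{-7}S^{13/9}.
\]
Since $S^{5/9}\le\delta^{1/2}=(2\cdot10^7J)^{-1}$, this gives $Q\ge2JS^2$.

\textbf{Case 2.} $S<24\rho^{-9}$. By \cref{lem:short}, there is an odd relation $c_1\cdots c_\ell=1$ with $\ell\le63p\rho^{-8}$. As $\ell$ is odd, $U_{c_1}\cdots U_{c_\ell}g=-g$. Telescoping and using \eqref{eq:step}, we obtain $2\norm g_4\le\ell Q^{1/4}$. Hence
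\[
\frac Q{S^2}\ge\frac{16}{\ell^4S}\ge\frac{2\rho^{41}}{3\cdot63^4p^4}\ge\frac{2p^{0.059}}{3\cdot63^4},
\]
which exceeds $2J$ when $p$ is large.

Thus \cref{prop:common} shows that $L_B$ is common over $\FF_p$.
\end{proof}

\subsection{Proofs of \cref{thm:mod,thm:quadratic}}

Let $\mathcal D$ be as in \cref{thm:quadratic}. Choose $d\ge9$ distinct primes $a_1,\dots,a_d$ that divide no element of $\mathcal D$, and let
\[
B=\mathcal D\cup\{Da_j^2:D\in\mathcal D,\ 1\le j\le d\}.
\]
For any fixed $D\in\mathcal D$, the numbers $Da_1^2,\dots,Da_d^2$ are multiplicatively independent. So \cref{thm:criterion} applies to $B$.

\begin{lemma}\label{lem:residues}
Let $p$ be an odd prime that divides no element of $B$.
\begin{enumerate}
\item If every element of $\mathcal D$ is a quadratic nonresidue modulo $p$, then $B$ has no odd relation.
\item If some $D\in\mathcal D$ is a quadratic residue and some $a_j$ is a quadratic nonresidue modulo $p$, then $B$ has an odd relation.
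\end{enumerate}
\end{lemma}

\begin{proof}
In (1), every element of $B$ is a nonresidue, and so is every product of an odd number of elements of $B\cup B^{-1}$.

For (2), suppose that there is no odd relation. Let $\Gamma$ and $\chi$ be as in the proof of \cref{thm:criterion}(1). Let $\gamma$ be a primitive root modulo $p$, and let $w$ be the index of $\Gamma$ in $\FF_p^\times$. Then $\Gamma$ is generated by $\gamma^w$. As $\chi$ is nontrivial, $|\Gamma|$ is even and $\chi(\gamma^{wt})=(-1)^t$.

If $w$ were odd, then $\chi$ would agree with the Legendre symbol on $\Gamma$. This is impossible, because $D$ is a residue and $\chi(D)=-1$. So $w$ is even. It follows that $4\mid p-1$ and that every element of $\ker\chi$ is a fourth power. In particular $a_j^2=(Da_j^2)/D$ is a fourth power, so $a_j=\pm y^2$ for some $y\in\FF_p$. Since $-1$ is a square, $a_j$ is a residue, a contradiction.
\end{proof}

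\begin{proof}[Proof of \cref{thm:quadratic}]
Choose $d$ with $2^{-d}\le\epsilon$. By quadratic reciprocity and Dirichlet's theorem, the primes modulo which all of $a_1,\dots,a_d$ are residues have relative density $2^{-d}$. The exceptional primes in \cref{thm:criterion}(2) have relative density zero. By \cref{lem:residues} and \cref{thm:criterion}, the system $L_B$ has the required properties.
\end{proof}

\begin{proof}[Proof of \cref{thm:mod}]
Take $\mathcal D=\{-1\}$, and let $a_1,\dots,a_9$ be the first nine primes, so that
\[
B=\{-1,-4,-9,-25,-49,-121,-169,-289,-361,-529\}.
\]
If $p\equiv3\pmod4$, then $-1$ is a nonresidue. If $p\equiv5\pmod8$, then $-1$ is a residue and $2$ is a nonresidue. The theorem follows from \cref{lem:residues} and \cref{thm:criterion}.
\end{proof}

\end{document}
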